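\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pa}{\partial}
\newcommand{\Dj}{\Delta_j}
\newcommand{\tB}{\widetilde B_T}
\newcommand{\tX}{\widetilde X_T}
\newcommand{\Lip}{W^{1,\infty}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Density-dependent Euler equations]
{A short proof of well-posedness for the density-dependent Euler equations
in endpoint Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Danchin and Fanelli on
the local well-posedness of the density-dependent incompressible Euler
equations in the spaces $B^s_{\infty,r}$ that embed in the Lipschitz class.
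The pressure is given by a Neumann series, which we show to converge in the
Besov norm however large the variations of the density are. Together with one
commutator estimate, this reduces the theorem to the contraction principle.
The proof uses no paraproduct calculus, no variable-coefficient elliptic
theory and no smoothing of the data, and the endpoint $B^1_{\infty,1}$ needs no
separate treatment.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note is about the Cauchy problem for the \emph{density-dependent
incompressible Euler equations}
\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\nabla\rho=0,\\[1ex]
\rho(\pa_tu+u\cdot\nabla u)+\nabla\Pi=\rho f,\\[1ex]
\dv u=0
\end{array}\right.
\end{equation}
in $\R^N$, $N\geq2$. The unknowns are the density $\rho>0$, the velocity $u$
and the pressure gradient $\nabla\Pi$. The force $f$ is prescribed.

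\smallbreak
Local solvability goes back to Marsden \cite{Ma} on compact manifolds and to
Beir\~ao da Veiga and Valli \cite{BV} in bounded domains. In the whole space,
Danchin \cite{D} treated the Besov spaces $B^s_{p,r}$ of Lipschitz functions
with $1<p<\infty$, and reached $p=\infty$ for nearly constant densities.
Danchin and Fanelli \cite{DF} removed this restriction. Their theorem covers
the H\"older spaces and the endpoint space $B^1_{\infty,1}$, in which the case
of constant density is due to Pak and Park \cite{PP}. To our knowledge, their
argument is still the one in use at this level of regularity; see for instance
its adaptation to a damped system in \cite{BF}. The alternative approach of
Pan \cite{P}, through the curl of the momentum, is set in Sobolev spaces.

The main obstacle is the pressure, which solves an elliptic equation whose
coefficient $1/\rho$ is no smoother than $\nabla\Pi$. In \cite{DF} this equation
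is solved by the Lax--Milgram theorem. The Besov norm of $\nabla\Pi$ is then
estimated by Bony's decomposition and a composition estimate, with a separate
argument in $B^1_{\infty,1}$. As these bounds are a priori estimates, the data
are smoothed, and a sequence of smooth approximate solutions is built for a
modified system. Uniqueness comes from a further stability result of \cite{D}.

\medbreak
We obtain the existence and the regularity of the pressure in a single step.
Normalize the density so that $0<\rho_*\leq\rho\leq1$, and put
$z:=\nabla\Pi/\rho$. Let $\cP$ be the Leray projector and $\cQ:=\Id-\cP$.
The conditions that determine $z$ are $\cQ z=\cQ(f-u\cdot\nabla u)$ and
$\cP(\rho z)=0$. They amount to the single equation
\begin{equation}\label{eq:z}
z=L_\rho z+\cQ(f-u\cdot\nabla u),\qquad\hbox{where}\quad
L_\rho z:=\cP\bigl((1-\rho)z\bigr).
\end{equation}
On $L^2$, the norm of $L_\rho$ is at most $1-\rho_*$. In a Besov space, product
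laws only give a large bound for $L_\rho$, which seems to confine the Neumann
series $\sum_nL_\rho^n$ to nearly constant densities. However, if $\dv z=0$,
the dyadic blocks of $L_\rho z$ satisfy
\begin{equation}\label{eq:key}
\Dj L_\rho z=(1-\rho)\Dj z-[\Dj\cP,\rho]z\qquad(j\geq1).
\end{equation}
The first term contracts by the same factor $1-\rho_*$, and the second gains a
derivative. So \emph{on divergence-free fields, $L_\rho$ is a strict
contraction in $L^2\cap B^s_{\infty,r}$ once the $L^2$ part of the norm is given
enough weight}. The commutator estimate behind this fact also handles the
convection term and the transport equations. We can therefore work directly
with the given data, and one $L^2$ estimate for differences gives both a fixed
point and uniqueness.

\smallbreak
Several ingredients are borrowed. The idea of absorbing a lower order term by
interpolation with the $L^2$ bound of the pressure is that of \cite{DF}, and
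$L^2$ estimates for differences play a similar role in \cite{D,DF}. Neumann
series for divergence-form equations are classical in Lebesgue spaces
\cite{Me,MSM}, and are used for nearly homogeneous fluids in \cite{R}. The
analogous Beltrami operator is inverted on Besov spaces in \cite{CMO}, by
compactness of commutators and Fredholm theory. Our renorming is the usual way
of exploiting a two-norm inequality of Lasota--Yorke type \cite{LY}. The
commutator estimate is a variant of \cite[Lemmas 2.97 and 2.100]{BCD}, and
contracting in a weak norm on a ball of a strong norm is the method of Kato
\cite{K}. Apart from standard facts about the spaces involved, we take for
granted only Bernstein's inequalities and the method of characteristics.

\medbreak
We use the following notation and conventions.
\begin{itemize}
\item The indices $s$ and $r$ are fixed and satisfy
\begin{equation}\label{eq:C}
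s>1\ \hbox{ and }\ 1\leq r\leq\infty,\qquad\hbox{or}\qquad s=r=1.
\end{equation}
The letter $C$ denotes constants that depend only on $N$, $s$ and $r$.
\item We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, and set
$B^\sigma:=B^\sigma_{\infty,r}(\R^N)$ and $X:=L^2\cap B^s$. An intersection of
spaces carries the sum of the norms.
\item The operator $\cQ$ is the Fourier multiplier $\xi\otimes\xi/|\xi|^2$.
Thus $\cP$ and $\cQ$ are the orthogonal projectors of $L^2$ onto
divergence-free fields and onto gradients.
\item If $r=\infty$, continuity and measurability in time with values in $B^s$
refer, as in \cite{DF}, to the weak-$*$ topology. Weakly continuous functions
on a compact interval are bounded.
\end{itemize}

\medbreak
The result we prove is the main theorem of \cite{DF} (Theorem 1 there).

\begin{thm}[Danchin--Fanelli]\label{th:main}
Assume \eqref{eq:C}. Let $\rho_0\in B^s$ satisfy $\inf\rho_0>0$, let
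$u_0\in B^s\cap L^2$ satisfy $\dv u_0=0$, and let
$f\in L^1([-T_0,T_0];B^s)\cap\cC([-T_0,T_0];L^2)$ with $T_0>0$.
For some $T\in\,]0,T_0]$, System \eqref{eq:E} has exactly one solution on
$[-T,T]\times\R^N$ with initial value $(\rho_0,u_0)$ such that
\begin{itemize}
\item $\rho\in\cC([-T,T];B^s)$ and $\inf\rho>0$,
\item $u\in\cC([-T,T];B^s)\cap\cC^1([-T,T];L^2)$,
\item $\nabla\Pi\in L^1([-T,T];B^s)\cap\cC([-T,T];L^2)$.
\end{itemize}
\end{thm}

The continuation criterion, the infinite energy solutions and the lifespan
bounds of \cite{DF} are not revisited here.

Section \ref{s:tools} defines the spaces and proves the commutator and
transport estimates. Section \ref{s:proof} treats the pressure, then
existence, then uniqueness.


\section{Tools}\label{s:tools}

Fix a smooth radial function $\chi$ equal to $1$ for $|\xi|\leq1$ and to $0$
for $|\xi|\geq2$. Put $S_j:=\chi(2^{-j}D)$ for $j\geq0$, $S_j:=0$ for $j<0$,
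and $\Dj:=S_j-S_{j-1}$. For $j\geq1$, the symbol of $\Dj$ is supported in the
annulus $2^{j-1}\leq|\xi|\leq2^{j+1}$, and each of $\Dj$, $\Dj\cP$, $\Dj\cQ$ is
the convolution with $2^{jN}h(2^j\cdot)$ for a fixed Schwartz function $h$
(matrix-valued in the last two cases). We use Bernstein's inequalities
\cite[Section 2.1]{BCD} in the following form, where $j\geq0$ except in the
last one:
\begin{equation}\label{eq:bern}
\begin{aligned}
\|\Dj g\|_\infty&\leq C2^{jN/2}\|g\|_2,&\qquad
\|\nabla\Dj g\|_\infty&\leq C2^j\|\Dj g\|_\infty,\\
\|\Dj g\|_\infty&\leq C2^{-j}\|g\|_{\Lip},&
\|\Dj\cP g\|_\infty&\leq C\|\Dj g\|_\infty\quad(j\geq1).
\end{aligned}
\end{equation}

For a sequence $\alpha=(\alpha_j)_{j\geq0}$, set
$|\alpha|_\sigma:=\|(2^{j\sigma}\alpha_j)_j\|_{\ell^r}$. The Besov norm is
$$
\|g\|_{B^\sigma}:=\bigl|(\|\Dj g\|_\infty)_j\bigr|_\sigma .
$$
Condition \eqref{eq:C} gives $\sum_j2^j|\alpha_j|\leq C|\alpha|_s$. Hence
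\begin{equation}\label{eq:emb}
\|g\|_\infty\leq C\|g\|_{B^{s-1}}\qquad\hbox{and}\qquad
\|g\|_{\Lip}+\|\nabla g\|_{B^{s-1}}\leq C\|g\|_{B^s}.
\end{equation}
Separating the indices $j\geq n$ from the indices $j<n$, we also get
\begin{equation}\label{eq:interp}
\|g\|_{B^{s-1}}\leq2^{-n}\|g\|_{B^s}+C_n\|g\|_2\qquad\hbox{for every }n\geq1.
\end{equation}

Let $I:=[-T,T]$. Following Chemin and Lerner \cite{CL}, we denote by $\tB$ the
space of those $g$ such that every $\Dj g$ lies in $\cC(I;L^\infty)$ and
$$
\|g\|_{\tB}:=\Bigl|\Bigl(\sup_{t\in I}\|\Dj g(t)\|_\infty\Bigr)_j\Bigr|_s<\infty.
$$
For such $g$, the series $\sum_j\Dj g$ converges uniformly on $I$ in $\Lip$,
and also in $B^s$ if $r<\infty$. If $r=\infty$, then $g$ is bounded in $B^s$
and continuous in $L^\infty$, so it is weak-$*$ continuous. In all cases,
therefore,
\begin{equation}\label{eq:cont}
\tB\subset\cC(I;\Lip)\cap\cC(I;B^s).
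\end{equation}
We set $\tX:=\tB\cap\cC(I;L^2)$. The projectors $\cP$ and $\cQ$ are bounded on
$X$ and on $\tX$, uniformly in $T$: use the first inequality of
\eqref{eq:bern} for $j=0$ and the last one for $j\geq1$. Note also that a
function $g\in\cC(I;L^2)$ with $\int_I\|g\|_{B^s}\,dt<\infty$ belongs to
$L^1(I;B^s)$. Indeed, it is measurable as the almost everywhere limit of the
continuous functions $S_ng$.

\medbreak
All our nonlinear estimates in Besov norms come from the next lemma. It
involves the operator
$$
(A\alpha)_j:=\sum_{k\geq j-3}\alpha_k\qquad(\alpha_k:=0\ \hbox{ for }k<0),
$$
which satisfies $|A\alpha|_s\leq C_A|\alpha|_s$ with
$C_A:=\sum_{m\geq-3}2^{-ms}$, by the triangle inequality in $\ell^r$.

\begin{lem}\label{l:comm}
Let $K_j$ stand for $\Dj$, $\Dj\cP$ or $\Dj\cQ$, with $K_0$ replaced by $0$ in
the last two cases. For scalar $b\in B^s$ and for $g\in L^\infty$,
\begin{equation}\label{eq:comm1}
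\|[K_j,b]g\|_\infty\leq C\sum_{k\geq j-3}
\Bigl(2^{-k}\|\nabla b\|_\infty\|\Delta_kg\|_\infty
+\|g\|_\infty\|\Delta_kb\|_\infty\Bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:comm2}
\bigl|(\|[K_j,b]g\|_\infty)_j\bigr|_s\leq C\|b\|_{B^s}\|g\|_{B^{s-1}}
\qquad\hbox{and}\qquad\|bg\|_{B^s}\leq C\|b\|_{B^s}\|g\|_{B^s}.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta:=S_{j-3}b$. The $K_j$ are uniformly bounded on $L^\infty$, so
$$
\|[K_j,b-\beta]g\|_\infty\leq C\|g\|_\infty\|b-\beta\|_\infty
\leq C\|g\|_\infty\sum_{k\geq j-2}\|\Delta_kb\|_\infty.
$$
If $j<3$, then $\beta=0$ and \eqref{eq:comm1} is proved. Otherwise, put
$g':=\sum_{|k-j|\leq3}\Delta_kg$. The spectrum of $\beta$ lies in
$\{|\xi|\leq2^{j-2}\}$, and that of $g-g'$ lies in
$\{|\xi|\leq2^{j-3}\}\cup\{|\xi|\geq2^{j+3}\}$. So $K_j$ annihilates both
$g-g'$ and $\beta(g-g')$, and
$$
[K_j,\beta]g(x)=[K_j,\beta]g'(x)
=\int2^{jN}h(2^jy)\bigl(\beta(x-y)-\beta(x)\bigr)g'(x-y)\,dy.
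$$
This is bounded by $C2^{-j}\|\nabla b\|_\infty\|g'\|_\infty$, which gives
\eqref{eq:comm1}. The first inequality in \eqref{eq:comm2} follows from
\eqref{eq:emb} and the boundedness of $A$. The second follows from the first,
since $\Dj(bg)=b\Dj g+[\Dj,b]g$.
\end{proof}

We turn to the transport equation
\begin{equation}\label{eq:T}
\pa_tg+v\cdot\nabla g=F,\qquad g(0)=g_0,
\end{equation}
where $v\in L^\infty(I;\Lip)$ is divergence-free, $g_0\in L^\infty$ and
$F\in L^1(I;L^\infty)$. By the method of characteristics, its unique bounded
solution is
$$
g(t,x)=g_0(\psi_{0,t}(x))+\int_0^tF(\tau,\psi_{\tau,t}(x))\,d\tau,
$$
where $\psi_{\tau,t}$ is the flow of $v$ from time $t$ to time $\tau$. This
flow preserves the Lebesgue measure, and its Lipschitz constant is at most
$\exp(|t-\tau|\sup_I\|\nabla v\|_\infty)$. Hence
\begin{align}
\sup_I\|g\|_p&\leq\|g_0\|_p+\int_I\|F\|_p\,dt\qquad(p=2,\infty),\label{eq:Lp}\\
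\sup_I\|g\|_{\Lip}&\leq e^{T\sup_I\|\nabla v\|_\infty}
\Bigl(\|g_0\|_{\Lip}+\int_I\|F\|_{\Lip}\,dt\Bigr).\label{eq:Lip}
\end{align}
Of course, \eqref{eq:Lp} holds on any interval and for any initial time in it.
The following Besov estimate is of a standard type (compare
\cite[Chapter 3]{BCD}). We give a proof that needs no regularization.

\begin{prop}\label{p:transport}
There is $c=c(N,s,r)\in\,]0,1]$ with the following property. Let $v\in\tB$ be
divergence-free with $T\|v\|_{\tB}\leq c$, and let $g_0\in B^s$ and
$F\in L^1(I;B^s)$. Then the solution of \eqref{eq:T} belongs to $\tB$, and
$$
\|g\|_{\tB}\leq CD,\qquad\hbox{where}\quad
D:=\|g_0\|_{B^s}+\int_I\|F\|_{B^s}\,dt.
$$
\end{prop}

\begin{proof}
By \eqref{eq:emb} and \eqref{eq:Lip}, we have $\sup_I\|g\|_{\Lip}\leq CD$.
The equation then shows that $g\in\cC(I;L^\infty)$. Set
$G_j:=\sup_I\|\Dj g\|_\infty$ and $V_j:=\sup_I\|\Dj v\|_\infty$. By
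\eqref{eq:bern}, $G_j\leq CD2^{-j}$. Now apply \eqref{eq:Lp} and
\eqref{eq:comm1} to
$$
(\pa_t+v\cdot\nabla)\Dj g=\Dj F-\sum_i[\Dj,v^i]\pa_ig.
$$
Since $2^{-k}\|\Delta_k\nabla g\|_\infty\leq CG_k$, we get, term by term,
$$
G\leq\alpha+\eps AG,\qquad
\alpha_j:=\|\Dj g_0\|_\infty+\int_I\|\Dj F\|_\infty\,dt+CTD\,(AV)_j,
$$
with $\eps:=Cc$. Minkowski's inequality gives $|\alpha|_s\leq CD$. Choose $c$
so that $\eps\max(16,C_A)\leq1/2$. As $A$ preserves order, iteration yields
$$
G\leq\sum_{m<n}(\eps A)^m\alpha+(\eps A)^nG.
$$
Because $\sum_{k\geq j-3}2^{-k}=16\cdot2^{-j}$, the $j$-th entry of the last
term is at most $CD2^{-n-j}$. Letting $n\to\infty$, we find
$G\leq\sum_m(\eps A)^m\alpha$, whence $|G|_s\leq2|\alpha|_s$.
\end{proof}


\section{Proof of Theorem \ref{th:main}}\label{s:proof}

Dividing $\rho$ and $\Pi$ by $\sup\rho_0$, we may assume that
$0<\rho_*\leq\rho_0\leq1$. Given a divergence-free field $v$, we shall solve,
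in this order, the three linear equations
\begin{equation}\label{eq:L}
\left\{\begin{array}{l}
\pa_t\rho+v\cdot\nabla\rho=0,\\[1ex]
z=L_\rho z+\cQ(f-v\cdot\nabla v),\\[1ex]
\pa_tu+v\cdot\nabla u=f-z,
\end{array}\right.
\end{equation}
and look for a fixed point of $v\mapsto\cP u$. Here $L_\rho$ is the operator
defined in \eqref{eq:z}. Taking the $\cQ$ and $\cP$ parts of the second
equation, we see that for $z\in L^2$ it is equivalent to
\begin{equation}\label{eq:split}
\cQ z=\cQ(f-v\cdot\nabla v)\qquad\hbox{and}\qquad\cP(\rho z)=0.
\end{equation}

\subsection{Estimates for the linear system}

\subsubsection{The pressure term}

The next statement is the heart of the proof.

\begin{prop}\label{p:pressure}
Let $\rho\in B^s$ satisfy $\rho_*\leq\rho\leq1$. Then
$\|L_\rho z\|_2\leq(1-\rho_*)\|z\|_2$, so that $\Id-L_\rho$ is invertible on
$L^2$. The inverse maps $X$ into $X$, with a norm bounded in terms of $N$, $s$,
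$r$, $\rho_*$ and an upper bound for $\|\rho\|_{B^s}$.
\end{prop}

\begin{proof}
Put $\kappa:=1-\rho_*$ and $\theta:=(1+\kappa)/2$, so that $\kappa<\theta<1$.
The $L^2$ bound holds because $0\leq1-\rho\leq\kappa$ and $\cP$ is an
orthogonal projector.

Let $z\in X$ be divergence-free. Then $\Dj\cP z=\Dj z$, which gives
\eqref{eq:key}. For $j=0$ we have
$\|\Delta_0L_\rho z\|_\infty\leq C\|z\|_2$. Hence \eqref{eq:comm2}, followed by
\eqref{eq:interp} with $n$ large, yields
$$
\|L_\rho z\|_{B^s}\leq\kappa\|z\|_{B^s}+C\|\rho\|_{B^s}\|z\|_{B^{s-1}}+C\|z\|_2
\leq\theta\|z\|_{B^s}+\mu\|z\|_2,
$$
where $\mu>0$ depends only on the quantities listed in the statement. Set
$\lambda:=\mu/(\theta-\kappa)$, and equip $X$ with the equivalent norm
$\|z\|_*:=\|z\|_{B^s}+\lambda\|z\|_2$. Since $\mu+\lambda\kappa=\lambda\theta$,
we obtain
$$
\|L_\rho z\|_*\leq\theta\|z\|_*\qquad\hbox{for all divergence-free }z\in X.
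$$
For any $F\in X$, the field $L_\rho F$ is divergence-free. Moreover
$\|L_\rho F\|_X\leq C(1+\|\rho\|_{B^s})\|F\|_X$, by \eqref{eq:comm2} and the
boundedness of $\cP$ on $X$. So the series
$(\Id-L_\rho)^{-1}F=\sum_{n\geq0}L_\rho^nF$ converges in $X$, and its sum has
norm at most $\|F\|_*+(1-\theta)^{-1}\|L_\rho F\|_*$.
\end{proof}

The source term in the equation for $z$ loses no derivative. Indeed, if
$v\in X$ is divergence-free, then $\Dj\cQ\,\pa_iv=0$, so that
$$
\Dj\cQ(v\cdot\nabla v)=\sum_i[\Dj\cQ,v^i]\pa_iv\qquad(j\geq1).
$$
The $L^2$ norm and the block $j=0$ are controlled by
$\|v\cdot\nabla v\|_2\leq\|v\|_2\|\nabla v\|_\infty$. Thus \eqref{eq:comm2} and
\eqref{eq:emb} give
\begin{equation}\label{eq:quad}
\|\cQ(v\cdot\nabla v)\|_X\leq C\|v\|_X^2.
\end{equation}

\subsubsection{The difference of two solutions}

For a pair of functions $(g_1,g_2)$, we write $\delta g:=g_1-g_2$.

\begin{lem}\label{l:diff}
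Let $(v_i,\rho_i,z_i,u_i)$, $i=1,2$, satisfy \eqref{eq:L} on a compact interval
$J$ of length $|J|$, with $v_i\in\cC(J;L^2)$, $\dv v_i=0$, $z_i\in L^1(J;L^2)$
and $\rho_*\leq\rho_i\leq1$. Suppose that
\begin{equation}\label{eq:M}
\sup_J\bigl(\|v_i\|_{\Lip}+\|\rho_i\|_{\Lip}+\|u_i\|_{\Lip}\bigr)
+\int_J\|z_i\|_\infty\,dt\leq M,
\end{equation}
and that $\delta\rho$ and $\delta u$ both vanish at some time of $J$. Then,
with $d:=\sup_J\|\delta v\|_2$,
$$
\sup_J\|\delta\rho\|_2\leq M|J|\,d\qquad\hbox{and}\qquad
\sup_J\|\delta u\|_2\leq\rho_*^{-1}M(M+3)|J|\,d.
$$
\end{lem}

\begin{proof}
The $L^2$ fields $v_1\cdot\nabla\delta v$ and $\delta v\cdot\nabla v_1$ have the
same divergence $\sum_{k,l}\pa_k\pa_l(v_1^k\,\delta v^l)$, hence the same image
under $\cQ$. Subtracting the equations therefore gives
\begin{align*}
(\pa_t+v_1\cdot\nabla)\delta\rho&=-\delta v\cdot\nabla\rho_2,\\
(\Id-L_{\rho_1})\delta z&=-\cP(\delta\rho\,z_2)
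-\cQ\bigl(\delta v\cdot\nabla(v_1+v_2)\bigr),\\
(\pa_t+v_1\cdot\nabla)\delta u&=-\delta v\cdot\nabla u_2-\delta z.
\end{align*}
The first line and \eqref{eq:Lp} give the bound on $\delta\rho$. Since
$L_{\rho_1}$ has norm at most $1-\rho_*$ on $L^2$, the second line gives
$\rho_*\|\delta z\|_2\leq M|J|\,d\,\|z_2\|_\infty+2Md$. By the third line and
\eqref{eq:Lp},
\[
\sup_J\|\delta u\|_2\leq M|J|\,d+\int_J\|\delta z\|_2\,dt
\leq M|J|\,d+\rho_*^{-1}(M^2+2M)|J|\,d.\qedhere
\]
\end{proof}

\subsection{Existence of a solution}

For $R>0$ and $T\in\,]0,T_0]$, to be chosen with $TR\leq c$, let
$$
E:=\bigl\{v\in\tX\ :\ \dv v=0,\ \|v\|_{\tX}\leq R\bigr\},
$$
with the distance of $\cC(I;L^2)$. This metric space is complete. Indeed,
convergence in $\cC(I;L^2)$ implies convergence of each dyadic block in
$\cC(I;L^\infty)$, so the bound passes to the limit by Fatou's lemma.

\subsubsection{Construction of a fixed point}

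Let $v\in E$. We solve \eqref{eq:L} with the initial values $\rho_0$ and $u_0$.

The first equation gives $\rho$ with $\rho_*\leq\rho\leq1$ and, by Proposition
\ref{p:transport}, $\|\rho\|_{\tB}\leq C\|\rho_0\|_{B^s}$.

By Proposition \ref{p:pressure} and \eqref{eq:quad}, the second equation has a
unique solution $z(t)\in L^2$ at each time, and for almost every $t$,
$$
\|z(t)\|_X\leq\Lambda\bigl(\|f(t)\|_X+R^2\bigr),
$$
where $\Lambda$ depends only on $N$, $s$, $r$, $\rho_*$ and $\|\rho_0\|_{B^s}$.
By \eqref{eq:cont}, $f-v\cdot\nabla v$ belongs to $\cC(I;L^2)$, and
$t\mapsto L_{\rho(t)}$ is continuous for the operator norm on $L^2$. Hence
$z\in\cC(I;L^2)\cap L^1(I;B^s)$.

The third equation gives $u\in\tB$, by Proposition \ref{p:transport}. As
$u_0\in L^2$ and $\pa_tu=f-z-v\cdot\nabla u\in\cC(I;L^2)$, we have
$u\in\cC^1(I;L^2)$. Proposition \ref{p:transport}, \eqref{eq:Lp} and the
boundedness of $\cP$ on $\tX$ provide $C_0=C_0(N,s,r)$ such that
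$$
\|u\|_{\tX}+\|\cP u\|_{\tX}\leq
C_0\Bigl(\|u_0\|_X+\int_I\bigl(\|f\|_X+\|z\|_X\bigr)\,dt\Bigr).
$$

Now fix $R:=C_0(\|u_0\|_X+1)$, and take $T$ so small that
$$
TR\leq c\qquad\hbox{and}\qquad
(1+\Lambda)\int_I\bigl(\|f\|_X+R^2\bigr)\,dt\leq1.
$$
Then $v\mapsto\cP u$ maps $E$ into $E$. Moreover, \eqref{eq:M} holds on $I$ with
$M:=C(R+\|\rho_0\|_{B^s}+1)$, which is independent of $v$ and $T$. Decrease $T$
so that $2T\rho_*^{-1}M(M+3)\leq1/2$. Since
$\|\cP\delta u\|_2\leq\|\delta u\|_2$, Lemma \ref{l:diff} shows that the map is
a contraction. It therefore has a fixed point $v=\cP u$.

\subsubsection{The fixed point solves \eqref{eq:E}}

Let $q:=u-v=\cQ u$. This field belongs to $\cC^1(I;L^2)\cap\cC(I;\Lip)$, and
$q(0)=\cQ u_0=0$. Applying $\cQ$ to the third equation of \eqref{eq:L} and using
\eqref{eq:split}, we get $\pa_tq=-\cQ(v\cdot\nabla q)$. As $\cQ q=q$, it follows
that
$$
\frac d{dt}\|q\|_2^2=-2\int q\cdot(v\cdot\nabla q)\,dx
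=-\int\dv\bigl(|q|^2v\bigr)\,dx=0.
$$
The last equality holds because $q$ and $v$ lie in $L^2\cap\Lip$, so that
$|q|^2v\in W^{1,1}$. Hence $u=v$, and in particular $\dv u=0$.

By \eqref{eq:split} again, $\rho z$ is a gradient, which we call $\nabla\Pi$.
Multiplying the third equation of \eqref{eq:L} by $\rho$, we see that
$(\rho,u,\nabla\Pi)$ solves \eqref{eq:E}. We know that $\rho\geq\rho_*$ and
$u\in\cC^1(I;L^2)$, and \eqref{eq:cont} gives $\rho,u\in\cC(I;B^s)$. Finally,
$\nabla\Pi=\rho z$ belongs to $\cC(I;L^2)$, and to $L^1(I;B^s)$ by the product
estimate in \eqref{eq:comm2}.

\subsection{Uniqueness of the solution}

Let $(\rho_i,u_i,\nabla\Pi_i)$, $i=1,2$, be two solutions on $I$ with the same
data and with the regularity stated in Theorem \ref{th:main}. The densities
are transported, so $\rho_*\leq\rho_i\leq1$. Set $v_i:=u_i$ and
$z_i:=\nabla\Pi_i/\rho_i$. Then $\cP(\rho_iz_i)=0$ and
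$\pa_tu_i+u_i\cdot\nabla u_i=f-z_i$. Applying $\cQ$ to the latter equation
gives the first half of \eqref{eq:split}. So both solutions satisfy
\eqref{eq:L}, and by \eqref{eq:emb} they satisfy \eqref{eq:M} on $I$ for
some~$M$.

Let $J\subset I$ be a compact interval with $\rho_*^{-1}M(M+3)|J|\leq1/2$, which
contains a time when $\delta\rho$ and $\delta u$ vanish. Since
$\delta v=\delta u$, Lemma \ref{l:diff} gives $d\leq d/2$. Hence $\delta u=0$,
and then $\delta\rho=0$, on all of $J$. Starting from $t=0$, we cover $I$ in
finitely many such steps. The momentum equation then gives
$\nabla\Pi_1=\nabla\Pi_2$, and Theorem \ref{th:main} is proved.\qed


\end{document}
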